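\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sgn}{\operatorname{sgn}}

\allowdisplaybreaks

\begin{document}

\title[Transposed Poisson $n$-Lie algebras and derivations]{Transposed Poisson $n$-Lie algebras, derivations and $(n+1)$-Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


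\begin{abstract}
Bai, Bai, Guo and Wu proved that a derivation of a transposed Poisson algebra induces a transposed Poisson $3$-Lie algebra, and conjectured that the same construction leads from arity $n$ to arity $n+1$ for every $n$. The conjecture has been known under a strongness hypothesis. We disprove it for every $n\geq 3$ by a unital algebra of dimension $3n+3$, and we determine exactly when its conclusion holds, through a closed formula for the obstruction to the fundamental identity. In particular, there is a largest variety in which the conjecture is true. It is defined by one identity, is preserved by the construction, and for $n\geq 3$ properly contains the variety of strong algebras. We also prove that strongness is automatic if the product has no nonzero nilpotent elements or if the bracket is perfect. With no hypothesis at all, the induced bracket satisfies the generalized Jacobi identity, and it satisfies the fundamental identity modulo the center of the derived algebra.
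\end{abstract}

\subjclass[2020]{17B63, 17A42, 17A30, 17A36}

\keywords{Transposed Poisson algebra, $n$-Lie algebra, derivation, fundamental identity, current algebra}

\maketitle

\tableofcontents

\section{Introduction}

This paper settles a conjecture of Bai, Bai, Guo and Wu on raising the arity of a transposed Poisson $n$-Lie algebra by means of a derivation.

We begin with the structures involved.

\begin{defi}
Let $n\geq 2$. An \textbf{$n$-Lie algebra}~\cite{Fil} is a vector space $L$ with a skew-symmetric $n$-linear operation $\mu$ that satisfies the \textbf{fundamental identity}
\begin{equation}\label{eq:FI}
\mu(\mu(y_1,\dots,y_n),x_1,\dots,x_{n-1})=\sum_{j=1}^n\mu(y_1,\dots,\mu(y_j,x_1,\dots,x_{n-1}),\dots,y_n).
\end{equation}
A \textbf{transposed Poisson $n$-Lie algebra}~\cite{BBGW} is an $n$-Lie algebra with a commutative associative product $\cdot$ that satisfies the \textbf{transposed Leibniz rule}
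\begin{equation}\label{eq:TL}
n\,a\cdot\mu(x_1,\dots,x_n)=\sum_{i=1}^n\mu(x_1,\dots,a\cdot x_i,\dots,x_n),\quad\forall a,x_1,\dots,x_n\in L.
\end{equation}
A \textbf{derivation} of $(L,\cdot,\mu)$ is a linear map that is a derivation of both operations.
\end{defi}

The study of $n$-Lie algebras is closely tied to Nambu mechanics~\cite{Na,Ta}, and their basic examples are determinants built from commuting derivations. Dzhumadil'daev~\cite{Dz} obtained such examples one row at a time, by showing that a derivation of a Poisson $n$-Lie algebra induces an $(n+1)$-Lie algebra when an additional identity holds. Bai, Bai, Guo and Wu~\cite{BBGW} found that for transposed Poisson algebras, the case $n=2$ of the above definition, no additional identity is required. They proposed that their theorem extends to all arities.

\begin{conj}[\cite{BBGW}]\label{cj:main}
Let $D$ be a derivation of a transposed Poisson $n$-Lie algebra $(L,\cdot,\mu)$, and put
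\begin{equation}\label{eq:muD}
\mu_D(x_1,\dots,x_{n+1}):=\sum_{i=1}^{n+1}(-1)^{i-1}D(x_i)\cdot\mu(x_1,\dots,x_{i-1},x_{i+1},\dots,x_{n+1}).
\end{equation}
Then $(L,\cdot,\mu_D)$ is a transposed Poisson $(n+1)$-Lie algebra.
\end{conj}

(The signs, which are needed for skew-symmetry, are missing from the 2020 preprint of~\cite{BBGW}. We state the conjecture as in~\cite{HCCD,Ma}.)

Huang, Chen, Chen and Ding~\cite{HCCD} proved the conjecture for the algebras that they call strong. Mashurov~\cite{Ma} showed that a class of unital algebras is strong. He also showed, by a rank computation, that the free transposed Poisson $3$-Lie algebra is not strong. Since strongness is only a sufficient condition, this left the conjecture undecided. The condition that decides it is obtained by substituting a bracket for one of the variables in the strongness identity.

\begin{defi}\label{de:weak}
Let $(L,\cdot,\mu)$ be a transposed Poisson $n$-Lie algebra. For $h,u,v\in L$ and $\bx\in L^{n-1}$, put
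\begin{equation}\label{eq:S}
S_{\bx}(h;u,v):=u\cdot\mu(h\cdot v,\bx)-v\cdot\mu(h\cdot u,\bx)-h\cdot u\cdot\mu(v,\bx)+h\cdot v\cdot\mu(u,\bx).
\end{equation}
The algebra is \textbf{strong}~\cite{HCCD} if $S$ vanishes identically. We call it \textbf{weakly strong} if
\begin{equation}\label{eq:weak}
S_{\bx}(\mu(\bw);u,v)=0,\quad\forall u,v\in L,\ \bx\in L^{n-1},\ \bw\in L^n.
\end{equation}
\end{defi}

Our results fall into three parts.

Section~\ref{sec:id} concerns the identities that hold in every transposed Poisson $n$-Lie algebra. We regard the left hand side of Eq.~\eqref{eq:FI} as a highest weight vector for a current algebra of $\mathfrak{gl}_2$. This gives short proofs of identities from~\cite{HCCD}, together with a new identity: on the derived algebra, the adjoint operators of $\mu$ are differential operators of order at most one (Theorem~\ref{thm:id}). It follows that every transposed Poisson $n$-Lie algebra is strong modulo the center of its derived algebra (Theorem~\ref{thm:order}). In particular the hypothesis of~\cite{HCCD} is automatic in many cases. These include all simple algebras and all algebras without nonzero nilpotent elements (Corollary~\ref{co:auto}).

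Section~\ref{sec:ascent} contains the exact extension of the theorem of~\cite{BBGW} to all arities. We compute the obstruction to the fundamental identity for $\mu_D$ in closed form, which gives a necessary and sufficient condition on the pair $(L,D)$ (Theorem~\ref{thm:main}). As a consequence, the weakly strong algebras form the largest variety in which Conjecture~\ref{cj:main} holds, and within this variety the construction can be iterated (Theorem~\ref{thm:weak} and Corollary~\ref{co:variety}). For an arbitrary algebra, the conjecture becomes true if the fundamental identity is replaced by the generalized Jacobi identity, or if one factors out the center of the derived algebra (Theorem~\ref{thm:always}).

Section~\ref{sec:counter} shows that the obstruction does occur. For every $n\geq 3$, Conjecture~\ref{cj:main} fails for a unital algebra of dimension $3n+3$ (Theorem~\ref{thm:counter}). Thus \emph{the conjecture holds in arity $n$ if and only if $n=2$}. The counterexample can be checked by hand and relies on nothing from the earlier sections except the classical Lemma~\ref{lem:FI}.

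\smallskip

\noindent
{\bf Notations.}
We work over a field $K$ of characteristic zero and write the commutative product by juxtaposition. The algebra $(L,\cdot)$ need not have a unit. We put $A:=K1\oplus L$ and use the same letter for an element of $A$ and for its multiplication operator on $L$. Square brackets always denote commutators of operators.

Bold letters denote tuples of elements of $L$. We write $\by^{j}$ for $\by$ with $y_j$ deleted, and $\by^{jk}$ for $\by$ with $y_j$ and $y_k$ deleted. The sign of the permutation that moves the $j$-th and $k$-th entries to the front, in this order, is $\epsilon(j,k)$. Thus $\epsilon(j,k)=-\epsilon(k,j)=(-1)^{j+k-1}$ for $j<k$.

For $\bx\in L^{n-1}$, the \textbf{adjoint operator} $X_{\bx}$ is given by $X_{\bx}(z):=\mu(z,\bx)$. The \textbf{derived algebra} $I$ is the span of the values of $\mu$. By Eq.~\eqref{eq:TL}, it is an ideal for both operations.

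\section{Identities and adjoint operators of transposed Poisson $n$-Lie algebras}
\label{sec:id}

Here we set up the operators that organize our computations, derive the identities needed later, and apply them to strongness.

\subsection{A current algebra and the fundamental identity}

Let $(L,\cdot)$ be a commutative associative algebra. Let $C^{p,q}$ be the space of multilinear maps $F:L^p\times L^q\to L$, written $F(\by;\bx)$, that are skew-symmetric in $\by$ and in $\bx$. We put $C^{p,q}=0$ if $p<0$ or $q<0$. For $a\in A$, define operators on $\bigoplus_{p,q}C^{p,q}$ by
\begin{align*}
(e_aF)(\by;\bx)&:=\sum_j(-1)^{j-1}F(\by^{j};ay_j,\bx),&
(r_aF)(\by;\bx)&:=\sum_jF(\dots,ay_j,\dots;\bx),\\
(f_aF)(\by;\bx)&:=\sum_i(-1)^{i-1}F(ax_i,\by;\bx^{i}),&
(s_aF)(\by;\bx)&:=\sum_iF(\by;\dots,ax_i,\dots).
\end{align*}
Thus $e_a$ maps $C^{p,q}$ to $C^{p+1,q-1}$, and $f_a$ maps it to $C^{p-1,q+1}$. Put
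$$H_a:=r_a-s_a,\qquad e:=e_1,\qquad f:=f_1,\qquad(\tau F)(\by;\bx):=F(\bx;\by).$$
Then $H_1=p-q$ on $C^{p,q}$, and $\tau e_a\tau=f_a$, $\tau r_a\tau=s_a$. These operators come from the standard action of $\mathfrak{gl}_2\otimes A$ on the exterior algebra of $L\oplus L$. For $a=1$ this is the action in skew Howe duality~\cite{Ho}.

\begin{lem}\label{lem:gl2}
For all $a,b\in A$, we have
$$[e_a,f_b]=H_{ab},\qquad [r_a,e_b]=-[s_a,e_b]=e_{ab},\qquad [s_a,f_b]=-[r_a,f_b]=f_{ab}.$$
\end{lem}

\begin{proof}
Put $T:=\sum_{i,j}(-1)^{i+j}F(bx_i,\by^{j};ay_j,\bx^{i})$. Expanding the definitions gives
$$(e_af_bF)(\by;\bx)=(r_{ab}F)(\by;\bx)-T,\qquad (f_be_aF)(\by;\bx)=(s_{ab}F)(\by;\bx)-T,$$
which proves the first relation. The expansions of $r_ae_bF$ and $e_br_aF$ differ only in that the former includes the terms in which $a$ multiplies the moved entry $by_j$. These terms add up to $e_{ab}F$. The same terms occur in $e_bs_aF$ and not in $s_ae_bF$. This proves the second group of relations, and conjugation by $\tau$ gives the third.
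\end{proof}

For a skew-symmetric $k$-linear operation $\lambda$ on $L$, where $k\geq2$, define
$$F_\lambda\in C^{k,k-1},\qquad F_\lambda(\by;\bx):=\lambda(\lambda(\by),\bx).$$
The next lemma is known, see~\cite[Appendix~1]{AI} and~\cite[Section~3]{FHSW}. We include a proof for completeness.

\begin{lem}\label{lem:FI}
The operation $\lambda$ satisfies the fundamental identity if and only if $eF_\lambda=0$, that is,
$$\sum_{j=1}^{k+1}(-1)^{j-1}\lambda(\lambda(\by^{j}),y_j,\bz)=0,\quad\forall \by\in L^{k+1},\ \bz\in L^{k-2}.$$
\end{lem}

\begin{proof}
Write $F=F_\lambda$. The fundamental identity reads
\begin{equation}\label{eq:FItau}
F(\by;\bx)=\sum_{j=1}^k(-1)^{j-1}F(y_j,\bx;\by^{j}),\qquad\text{that is,}\qquad \tau F=fF.
\end{equation}
If it holds, then $F=\tau fF=e\tau F=efF=feF+F$. Hence $G:=eF$ satisfies $fG=0$ and $H_1G=3G$, and Lemma~\ref{lem:gl2} gives $fe^mG=-m(m+2)e^{m-1}G$ for $m\geq1$. Since $e^mG=0$ for large $m$, descending induction yields $G=0$.

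Conversely, suppose that $eF=0$. By skew-symmetry, this is the following exchange rule: $F(\by;\bx)$ is the sum of the $k$ values obtained by exchanging one chosen entry of $\bx$ with each entry of $\by$ in turn. For $0\leq m\leq k-1$, let $E_m(\by;\bx)$ be the sum, over $j_1<\dots<j_m$, of the values obtained from $F(\by;\bx)$ by exchanging $x_l$ with $y_{j_l}$ for all $l\leq m$. We claim that $E_m=F$. This is clear for $m=0$. Assume it for some $m<k-1$, and apply the exchange rule to $x_{m+1}$ in each term of $E_m$. The exchanges with the remaining $y_j$ produce each term of $E_{m+1}$ exactly $m+1$ times. No sign appears, because sorting the indices permutes both groups of arguments with the same parity. For each $l\leq m$, the exchanges with $x_l$ produce $E_m$ with $x_l$ and $x_{m+1}$ transposed, which is $-F$. So $F=(m+1)E_{m+1}-mF$, and the claim follows. The equality $E_{k-1}=F$ is Eq.~\eqref{eq:FItau}.
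\end{proof}

\subsection{Four identities}

For $\bx\in L^{n-1}$ and $a,b\in L$, put $P_{\bx}(a,b):=[[X_{\bx},a],b]$. Explicitly,
$$P_{\bx}(a,b)(c)=\mu(abc,\bx)-a\mu(bc,\bx)-b\mu(ac,\bx)+ab\mu(c,\bx).$$
Comparison with Eq.~\eqref{eq:S} shows that
\begin{equation}\label{eq:SP}
S_{\bx}(h;u,v)=u\,[X_{\bx},h](v)-v\,[X_{\bx},h](u)=P_{\bx}(h,v)(u)-P_{\bx}(h,u)(v).
\end{equation}

\begin{thm}\label{thm:id}
In a transposed Poisson $n$-Lie algebra $(L,\cdot,\mu)$, we have
\begin{align}
&\sum_{j=1}^{n+1}(-1)^{j-1}y_j\,\mu(\by^{j})=0,\label{eq:i1}\\
&\sum_{j=1}^{n+1}(-1)^{j-1}\mu(a\mu(\by^{j}),y_j,\bz)=0,\label{eq:i2}\\
&\sum_{j=1}^{n+1}(-1)^{j-1}\mu(y_j,\bx)\,\mu(\by^{j})=0,\label{eq:i3}\\
&P_{\bx}(a,b)(m)=0,\label{eq:i4}
\end{align}
for all $a,b\in L$, $m\in I$, $\by\in L^{n+1}$, $\bx\in L^{n-1}$ and $\bz\in L^{n-2}$.
\end{thm}

Eqs.~\eqref{eq:i1} and~\eqref{eq:i3}, and an equivalent form of Eq.~\eqref{eq:i2}, are due to~\cite{BBGW} for $n=2$ and to~\cite[Theorem~2.3]{HCCD} in general. The new identity is Eq.~\eqref{eq:i4}.

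\begin{proof}
Multiply the left hand side of Eq.~\eqref{eq:i1} by $n$ and expand it by Eq.~\eqref{eq:TL}. The result is $\sum_{j\neq k}\epsilon(j,k)\mu(y_jy_k,\by^{jk})$, whose terms cancel in pairs.

For $c,d\in A$, define $F_{c,d}\in C^{n,n-1}$ by $F_{c,d}(\bw;\bx):=c\,\mu(d\mu(\bw),\bx)$, and write $F:=F_{1,1}=F_\mu$. By Eq.~\eqref{eq:TL},
\begin{equation}\label{eq:rs}
r_aF_{c,d}=nF_{c,ad},\qquad s_aF_{c,d}=nF_{ac,d}-F_{c,ad}.
\end{equation}
Lemma~\ref{lem:FI} gives $eF=0$, and hence also $eF_{a,1}=0$. Since $r_a+s_a$ commutes with $e$, we get
$$0=e(r_a+s_a)F=(n-1)eF_{1,a}+n\,eF_{a,1}=(n-1)eF_{1,a}.$$
This proves Eq.~\eqref{eq:i2}.

By Eq.~\eqref{eq:TL},
$$n\,\mu(\by^{j})\,\mu(y_j,\bx)=\mu(y_j\mu(\by^{j}),\bx)+\sum_{i=1}^{n-1}(-1)^i\mu(x_i\mu(\by^{j}),y_j,\bx^{i}).$$
Multiply by $(-1)^{j-1}$ and sum over $j$. The right hand side then vanishes by Eqs.~\eqref{eq:i1} and~\eqref{eq:i2}, which proves Eq.~\eqref{eq:i3}.

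For the last identity, observe that for all $a,b\in A$,
$$e_aF=[r_a,e]F=-n\,eF_{1,a}=0,\qquad e_aH_bF=H_be_aF-2e_{ab}F=0.$$
By Eq.~\eqref{eq:FItau}, we also have $f^2F=f\tau F=\tau eF=0$. Therefore
$$0=e_bf^2F=H_bfF+fH_bF=2(fH_bF-f_bF),$$
and applying $e_a$ gives
\begin{equation}\label{eq:HH}
H_aH_bF=H_{ab}F.
\end{equation}
On the other hand, $H_aF_{c,d}=(n+1)F_{c,ad}-nF_{ac,d}$ by Eq.~\eqref{eq:rs}, so that
$$H_aH_bF-H_{ab}F=n(n+1)\,(F_{1,ab}-F_{a,b}-F_{b,a}+F_{ab,1}).$$
The value of the last factor at $(\bw;\bx)$ is $P_{\bx}(a,b)(\mu(\bw))$. This proves Eq.~\eqref{eq:i4}.
\end{proof}

\begin{rmk}
Eq.~\eqref{eq:HH} is the familiar relation for the generator of a Weyl module of highest weight one, see~\cite{CP}. We also note that~\cite{HCCD} defines strongness with the last two terms of Eq.~\eqref{eq:S} replaced by $\sum_i(-1)^{i-1}hx_i\mu(u,v,\bx^{i})$. The two definitions agree by Eq.~\eqref{eq:i1}.
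\end{rmk}

\subsection{Adjoint operators and automatic strongness}

Let
$$Z:=\{z\in I\mid \mu(z,m_2,\dots,m_n)=0\text{ for all }m_2,\dots,m_n\in I\}$$
be the center of the $n$-Lie algebra $I$. Every derivation of $\mu$ preserves $I$ and hence $Z$. This applies to the adjoint operators, so $Z$ is an ideal of $(L,\mu)$. Since $LI\subseteq I$, Eq.~\eqref{eq:TL} shows that $Z$ is also an ideal of $(L,\cdot)$.

\begin{thm}\label{thm:order}
Let $(L,\cdot,\mu)$ be a transposed Poisson $n$-Lie algebra, and let $p=P_{\bx}(a,b)(c)$ with $a,b,c\in L$ and $\bx\in L^{n-1}$.
\begin{enumerate}
\item\label{it:center} We have $p\in Z$. Consequently $L/Z$ is strong.
\item\label{it:nil} We have $m_1\cdots m_{n-2}\,p=0$ for all $m_1,\dots,m_{n-2}\in I$. In particular $p^{n-1}=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $X=X_{\bx}$ and $P=P_{\bx}(a,b)$. Then $P(L)\subseteq I$, and $P(I)=0$ by Eq.~\eqref{eq:i4}.

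\smallskip\noindent
\eqref{it:center}. For a linear operator $T$ on $L$, let $\widetilde T$ be its action on $\bigwedge^nL$ by the Leibniz rule. The map $T\mapsto\widetilde T$ preserves commutators. So if $\mu\widetilde T=\alpha T\mu$ and $\mu\widetilde U=\beta U\mu$ with $\alpha,\beta\in K$, then $\mu\widetilde{[T,U]}=\alpha\beta[T,U]\mu$. This is the usual rule for commutators of $\delta$-derivations, compare~\cite{FKL}. Eqs.~\eqref{eq:FI} and~\eqref{eq:TL} say that $\mu\widetilde X=X\mu$ and $\mu\widetilde a=na\mu$. Hence $\mu\widetilde P=n^2P\mu=0$. Evaluating this at $c\wedge m_2\wedge\dots\wedge m_n$ with $m_i\in I$ gives $\mu(p,m_2,\dots,m_n)=0$. So $p\in Z$, and $L/Z$ is strong by Eq.~\eqref{eq:SP}.

\smallskip\noindent
\eqref{it:nil}. Fix $g\in L$. On the space of all $n$-linear maps $\phi:L^n\to L$, define commuting operators $t_1,\dots,t_n$ by
$$(t_i\phi)(\bw):=\phi(w_1,\dots,gw_i,\dots,w_n)-g\,\phi(\bw).$$
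Applying Eq.~\eqref{eq:TL} to the powers of $g$, we obtain
$$\sum_{i=1}^nt_i^k\mu=\sum_{l=0}^k\binom kl(-g)^{k-l}\,ng^l\mu=0,\quad\forall k\geq1.$$
By Newton's identities, the elementary symmetric polynomials $\sigma_1,\dots,\sigma_n$ in $t_1,\dots,t_n$ annihilate $\mu$. Hence so does $t_1^n=\sum_{k=1}^n(-1)^{k-1}t_1^{n-k}\sigma_k$. With the notation $\delta_g(T):=[T,g]$, this says that $\delta_g^n(X)=0$. The operators $\delta_g$ commute with each other and depend linearly on $g$, so polarization gives $\delta_{g_1}\cdots\delta_{g_n}(X)=0$ for all $g_1,\dots,g_n\in L$. In particular
$$\delta_{m_1}\cdots\delta_{m_{n-2}}(P)=0.$$
For $m_i\in I$ the composite $Pm_i$ is zero, since $m_iL\subseteq I$. The left hand side is therefore $(-1)^{n-2}m_1\cdots m_{n-2}P$. This proves the first assertion. The second follows by taking $m_i=p$.
\end{proof}

\begin{cor}\label{co:auto}
A transposed Poisson $n$-Lie algebra is strong in each of the following cases.
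\begin{enumerate}
\item $n=2$.
\item $I=L$. This holds for all simple algebras with nonzero bracket.
\item $Z=0$. This holds if $(L,\mu)$ has no nonzero ideal $J$ with $\mu(J,\dots,J)=0$.
\item No nonzero $z\in I$ satisfies $zI=0$. This holds if $(L,\cdot)$ has no nonzero nilpotent elements.
\end{enumerate}
\end{cor}

\begin{proof}
By Eq.~\eqref{eq:SP}, it suffices to show that all the operators $P_{\bx}(a,b)$ vanish. Case (a), which is already in~\cite{BBGW}, follows from Theorem~\ref{thm:order}.\eqref{it:nil}. So does case (d), by cancelling the factors $m_i$ one at a time. Case (b) follows from Eq.~\eqref{eq:i4}, and case (c) from Theorem~\ref{thm:order}.\eqref{it:center}.
\end{proof}

\section{From transposed Poisson $n$-Lie algebras to $(n+1)$-Lie algebras}
\label{sec:ascent}

We now turn to the operation $\mu_D$ of Eq.~\eqref{eq:muD}. We first find the exact condition for it to be an $(n+1)$-Lie bracket, and then describe what remains true when this condition fails.

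\subsection{The obstruction to the fundamental identity}

The transposed Leibniz rule causes no difficulty. The argument of~\cite{BBGW} works in every arity.

\begin{pro}\label{pro:TL}
Let $D$ be a derivation of a transposed Poisson $n$-Lie algebra $(L,\cdot,\mu)$. Then $\mu_D$ is skew-symmetric and satisfies the transposed Leibniz rule of arity $n+1$.
\end{pro}

\begin{proof}
Skew-symmetry is clear. For $a\in L$ and $\by\in L^{n+1}$, Eq.~\eqref{eq:TL} gives
\begin{align*}
\sum_{i=1}^{n+1}\mu_D(y_1,\dots,ay_i,\dots,y_{n+1})&=\sum_{j=1}^{n+1}(-1)^{j-1}\big(D(ay_j)+naD(y_j)\big)\mu(\by^{j})\\
&=(n+1)a\mu_D(\by)+D(a)\sum_{j=1}^{n+1}(-1)^{j-1}y_j\mu(\by^{j}).
\end{align*}
The last sum is zero by Eq.~\eqref{eq:i1}.
\end{proof}

\begin{thm}\label{thm:main}
Let $D$ be a derivation of a transposed Poisson $n$-Lie algebra $(L,\cdot,\mu)$. For all $\by\in L^{n+2}$ and $\bx\in L^{n-1}$, we have
\begin{equation}\label{eq:main}
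\sum_{j=1}^{n+2}(-1)^{j-1}\mu_D\big(\mu_D(\by^{j}),y_j,\bx\big)=\sum_{1\leq j<k\leq n+2}(-1)^{j+k}S_{\bx}\big(\mu(\by^{jk});D(y_j),D(y_k)\big).
\end{equation}
The triple $(L,\cdot,\mu_D)$ is a transposed Poisson $(n+1)$-Lie algebra if and only if the right hand side of Eq.~\eqref{eq:main} vanishes identically.
\end{thm}

\begin{proof}
The second assertion follows from the first by Lemma~\ref{lem:FI} and Proposition~\ref{pro:TL}.

For skew-symmetric multilinear maps $\alpha,\beta$ with values in $(L,\cdot)$, let $\alpha\wedge\beta$ be their exterior product, defined as the signed sum over shuffles. This product is associative and graded commutative. Composition is written by juxtaposition and is performed before $\wedge$. Put $\nu:=\mu_D=D\wedge\mu$ and $X:=X_{\bx}$. Eq.~\eqref{eq:i3} says that
\begin{equation}\label{eq:Xmu}
X_{\bx'}\wedge\mu=0,\quad\forall\bx'\in L^{n-1}.
\end{equation}

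By definition,
$$\nu(w,y,\bx)=D(w)X(y)-D(y)X(w)+\sum_{i=1}^{n-1}(-1)^{i+1}D(x_i)\mu(w,y,\bx^{i}).$$
Hence the left hand side of Eq.~\eqref{eq:main} equals
\begin{equation}\label{eq:split}
(X\wedge D\nu-D\wedge X\nu)(\by)+\sum_{i=1}^{n-1}(-1)^{i+1}D(x_i)R_i,
\end{equation}
where
$$R_i:=\sum_j(-1)^{j-1}\mu\big(\nu(\by^{j}),y_j,\bx^{i}\big)=\sum_k\sum_{j\neq k}\epsilon(j,k)\,\mu\big(D(y_k)\mu(\by^{jk}),y_j,\bx^{i}\big).$$
For fixed $k$, the inner sum is $(-1)^k$ times the left hand side of Eq.~\eqref{eq:i2} for the element $D(y_k)$ and the tuples $\by^{k}$ and $\bx^{i}$. So $R_i=0$.

Next we rewrite $X\wedge D\nu$. Since $D$ is a derivation of the product,
$$D\nu=D^2\wedge\mu+D\wedge D\mu,\qquad 0=D(X\wedge\mu)=DX\wedge\mu+X\wedge D\mu.$$
Since $D$ is a derivation of $\mu$, the operator $DX-XD=\sum_iX_{(x_1,\dots,D(x_i),\dots,x_{n-1})}$ is a sum of adjoint operators. Thus Eq.~\eqref{eq:Xmu} gives $DX\wedge\mu=XD\wedge\mu$, and it also gives $X\wedge D^2\wedge\mu=0$. Therefore
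$$X\wedge D\nu=-D\wedge X\wedge D\mu=D\wedge XD\wedge\mu.$$

Write $u_j:=D(y_j)$ and $m_{jk}:=\mu(\by^{jk})$. Then the expression~\eqref{eq:split} becomes
\begin{align*}
(D\wedge XD\wedge\mu-D\wedge X\nu)(\by)&=\sum_{j\neq k}\epsilon(j,k)\,u_j\big(m_{jk}X(u_k)-X(m_{jk}u_k)\big)\\
&=-\sum_{j<k}\epsilon(j,k)\,S_{\bx}(m_{jk};u_j,u_k).
\end{align*}
This is the right hand side of Eq.~\eqref{eq:main}.
\end{proof}

\subsection{Weakly strong algebras}

For a transposed Poisson $n$-Lie algebra $L$, put
$$\widehat L:=L\otimes K[t]/(t^3)$$
and extend both operations multilinearly over $K[t]/(t^3)$. Then $\widehat L$ satisfies every multilinear identity of $L$. In particular it is a transposed Poisson $n$-Lie algebra. The operator $t\,d/dt$, which sends $t^ix$ to $i\,t^ix$ for $x\in L$, is a derivation of $\widehat L$.

\begin{thm}\label{thm:weak}
Let $(L,\cdot,\mu)$ be a transposed Poisson $n$-Lie algebra.
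\begin{enumerate}
\item\label{it:suff} If $L$ is weakly strong, then $(L,\cdot,\mu_D)$ is a weakly strong transposed Poisson $(n+1)$-Lie algebra for every derivation $D$.
\item\label{it:nec} If $L$ is not weakly strong, then for $D=t\,d/dt$ the operation $\mu_D$ on $\widehat L$ violates the fundamental identity.
\end{enumerate}
\end{thm}

\begin{proof}
\eqref{it:suff}. Each term on the right hand side of Eq.~\eqref{eq:main} is zero, so $(L,\cdot,\mu_D)$ is a transposed Poisson $(n+1)$-Lie algebra. Its adjoint operator at $\bw\in L^n$ is
$$\mu(\bw)D+\sum_{i=1}^n(-1)^iD(w_i)X_{\bw^{i}}.$$
Let $S'$ be the expression~\eqref{eq:S} formed with $\mu_D$. The commutator $[\mu(\bw)D,h]$ is a multiplication operator, so it contributes nothing to the middle term of Eq.~\eqref{eq:SP}. Thus
$$S'_{\bw}(h;u,v)=\sum_{i=1}^n(-1)^iD(w_i)\,S_{\bw^{i}}(h;u,v).$$
This vanishes for $h\in I$. Since all values of $\mu_D$ lie in $I$, the new algebra is weakly strong.

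\smallskip\noindent
\eqref{it:nec}. Choose $u,v\in L$, $\bw\in L^n$ and $\bx\in L^{n-1}$ with $S_{\bx}(\mu(\bw);u,v)\neq0$, and take $\by=(tu,tv,\bw)$ in Eq.~\eqref{eq:main}. As $D(w_i)=0$, only the term $(j,k)=(1,2)$ survives on the right hand side. It equals $-t^2S_{\bx}(\mu(\bw);u,v)$, which is nonzero.
\end{proof}

\begin{cor}\label{co:variety}
\begin{enumerate}
\item Conjecture~\ref{cj:main} holds for all members of a variety of transposed Poisson $n$-Lie algebras if and only if the variety satisfies Eq.~\eqref{eq:weak}.
\item Let $(L,\cdot,\mu)$ be weakly strong, for instance any algebra in Corollary~\ref{co:auto}, and let $D_1,\dots,D_k$ be pairwise commuting derivations of it. Then $(L,\cdot,D_k\wedge\dots\wedge D_1\wedge\mu)$ is a transposed Poisson $(n+k)$-Lie algebra.
\end{enumerate}
\end{cor}

\begin{proof}
In characteristic zero a variety is defined by multilinear identities, so it contains $\widehat L$ whenever it contains $L$. Hence (a) follows from Theorem~\ref{thm:weak}. A derivation of $(L,\cdot,\mu)$ that commutes with $D$ is a derivation of $\mu_D$, so (b) follows from Theorem~\ref{thm:weak}.\eqref{it:suff} by induction.
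\end{proof}

Theorem~\ref{thm:weak}.\eqref{it:suff} contains the cases of Conjecture~\ref{cj:main} proved in~\cite{BBGW} and~\cite{HCCD}. The next example shows that it covers more algebras for every $n\geq3$. It uses the Wronskian, which was studied as an $n$-ary bracket in~\cite{Dz2}.

\begin{ex}\label{ex:wronski}
Let $n\geq3$ and $L=K[\xi,\eta,\varepsilon]/(\varepsilon^2)$. Put $\mu:=\varepsilon W$, where $W$ is the Wronskian of $n$ elements with respect to $\partial_\xi$. In the classical formula $W(gw_1,\dots,gw_n)=g^nW(w_1,\dots,w_n)$, take $g=1+\alpha a$ with $\alpha\in K$. The coefficient of $\alpha$ gives Eq.~\eqref{eq:TL}. Every monomial involving $\mu$ twice is zero, so Eqs.~\eqref{eq:FI} and~\eqref{eq:weak} hold. Thus $L$ is a weakly strong transposed Poisson $n$-Lie algebra, and $D=\partial_\eta$ is a derivation with $\mu_D(\eta,1,\xi,\dots,\xi^{n-1})\neq0$.

For $\bx=(1,\xi,\dots,\xi^{n-2})$ we have $X_{\bx}=\kappa\varepsilon\,\partial_\xi^{\,n-1}$ with a nonzero $\kappa\in K$. Hence
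$$S_{\bx}(\xi^{n-2};1,\xi)=\kappa\,(n-1)!\,\varepsilon\neq0,$$
and $L$ is not strong.
\end{ex}

\subsection{Arbitrary algebras}

By Lemma~\ref{lem:FI}, the fundamental identity for $\mu_D$ says that
\begin{equation}\label{eq:double}
\mu_D(\mu_D(x_1,\dots,x_{n+1}),x_{n+2},\dots,x_{2n+1})
\end{equation}
vanishes after alternation over its first $n+2$ variables. With one more variable, this holds without any hypothesis.

\begin{thm}\label{thm:always}
Let $D$ be a derivation of a transposed Poisson $n$-Lie algebra $(L,\cdot,\mu)$.
\begin{enumerate}
\item\label{it:GJI} The alternation of~\eqref{eq:double} over $x_1,\dots,x_{n+3}$ is zero. In particular, $\mu_D$ satisfies the \textbf{generalized Jacobi identity}~\cite{AI,HW}
$$\sum_{\sigma\in \mathfrak{S}_{2n+1}}\sgn(\sigma)\,\mu_D\big(\mu_D(x_{\sigma(1)},\dots,x_{\sigma(n+1)}),x_{\sigma(n+2)},\dots,x_{\sigma(2n+1)}\big)=0.$$
\item\label{it:quot} The operations $\cdot$ and $\mu_D$ descend to $L/Z$ and make it a transposed Poisson $(n+1)$-Lie algebra.
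\end{enumerate}
\end{thm}

\begin{proof}
\eqref{it:GJI}. The alternation in question is a nonzero multiple of $e^2F_{\mu_D}$. For $u,v\in L$, define $Q_{u,v}\in C^{n,n-1}$ by
\begin{align*}
Q_{u,v}(\bw;\bx)&:=S_{\bx}(\mu(\bw);u,v)\\
&\phantom{:}=u\mu(v\mu(\bw),\bx)-v\mu(u\mu(\bw),\bx)-u\mu(\bw)\mu(v,\bx)+v\mu(\bw)\mu(u,\bx).
\end{align*}
The operator $e$ annihilates the first two terms by Eq.~\eqref{eq:i2} and the last two by Eq.~\eqref{eq:i3}. So $eQ_{u,v}=0$. Now apply $e$ to Eq.~\eqref{eq:main}, and collect the terms in which $D$ is applied to the same two entries. Moving a third entry past these two does not change the sign. Hence for $\by\in L^{n+3}$ and $\bz\in L^{n-2}$,
$$(e^2F_{\mu_D})(\by;\bz)=\sum_{j<k}(-1)^{j+k}\big(eQ_{D(y_j),D(y_k)}\big)(\by^{jk};\bz)=0.$$
The generalized Jacobi identity follows because $n+3\leq2n+1$.

\smallskip\noindent
\eqref{it:quot}. The ideal $Z$ is preserved by $D$, and $L/Z$ is strong by Theorem~\ref{thm:order}.\eqref{it:center}. So Theorem~\ref{thm:weak}.\eqref{it:suff} applies.
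\end{proof}

\section{Counterexamples in every arity $n\geq3$}
\label{sec:counter}

In view of Theorem~\ref{thm:weak}, it remains to decide whether every transposed Poisson $n$-Lie algebra is weakly strong. For $n\geq3$ we construct one that is not.

Let $\mathcal E_n$ be the vector space of dimension $n+1$ with basis $b_0,b_1,\dots,b_{n-2},c,d$. Define a commutative product by taking $b_0=1$ as the unit, putting
$$b_1c=cb_1=d,$$
and declaring all other products of two of the elements $b_1,\dots,b_{n-2},c,d$ to be zero. Any product of three of these elements is zero, so the product is associative. Put $\bb:=(b_0,\dots,b_{n-2})$, and define a skew-symmetric $n$-linear operation by
\begin{equation}\label{eq:En}
\mu(c,\bb)=c,\qquad \mu(d,\bb)=nd,
\end{equation}
with $\mu=0$ on all tuples of basis vectors that contain both $c$ and $d$.

\begin{pro}\label{pro:En}
For $n\geq3$, the triple $(\mathcal E_n,\cdot,\mu)$ is a transposed Poisson $n$-Lie algebra that is not weakly strong.
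\end{pro}

\begin{proof}
The subspace $M:=Kc\oplus Kd$ is an ideal for the product. The operation $\mu$ takes its values in $M$ and vanishes when two of its arguments lie in $M$.

For the fundamental identity we use Lemma~\ref{lem:FI}. By skew-symmetry we may take $\by$ to be the whole basis. If $y_j$ is one of the $b_i$, then $\mu(\by^{j})=0$. Otherwise both $\mu(\by^{j})$ and $y_j$ lie in $M$. In either case $\mu(\mu(\by^{j}),y_j,\bz)=0$.

Eq.~\eqref{eq:TL} is trivial for $a=1$, so let $a$ be another basis vector. If two of the arguments lie in $M$, then both sides vanish. It remains to consider the arguments $(m,\bb)$ with $m\in\{c,d\}$. The product $ab_i$ either lies in $M$ or, when $i=0$ and $a=b_l$, repeats the argument $b_l$. So the terms in which $a$ multiplies an entry of $\bb$ are zero, and Eq.~\eqref{eq:TL} reduces to
$$n\,a\,\mu(m,\bb)=\mu(am,\bb).$$
Both sides equal $nd$ if $(a,m)=(b_1,c)$, and both are zero otherwise.

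Finally, $c=\mu(c,\bb)$ and $\mu(1,\bb)=\mu(b_1,\bb)=0$. Therefore
$$S_{\bb}(\mu(c,\bb);1,b_1)=\mu(d,\bb)-b_1\mu(c,\bb)=(n-1)d\neq0,$$
so Eq.~\eqref{eq:weak} fails.
\end{proof}

\begin{thm}\label{thm:counter}
Let $n\geq3$. On the unital transposed Poisson $n$-Lie algebra $\mathcal E_n\otimes K[t]/(t^3)$, of dimension $3n+3$, the operation $\mu_D$ with $D=t\,d/dt$ is not an $(n+1)$-Lie bracket. Hence Conjecture~\ref{cj:main} is false for every $n\geq3$.
\end{thm}

\begin{proof}
This follows from Proposition~\ref{pro:En} and Theorem~\ref{thm:weak}.\eqref{it:nec}. We also give a direct proof. Put
$$\{p,q\}:=\mu_D(p,q,\bb)=D(p)\mu(q,\bb)-D(q)\mu(p,\bb).$$
The fundamental identity for $\mu_D$ with $\by=(p,q,\bb)$ and $\bx=(r,\bb)$ is the Jacobi identity for $\{\;,\;\}$. By Eq.~\eqref{eq:En},
$$\{t,tb_1\}=0,\quad\{t,c\}=tc,\quad\{tb_1,c\}=td,\quad\{t,td\}=nt^2d,\quad\{tb_1,tc\}=t^2d.$$
Consequently
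$$\{t,\{tb_1,c\}\}-\{tb_1,\{t,c\}\}-\{\{t,tb_1\},c\}=(n-1)t^2d\neq0,$$
and the Jacobi identity fails.
\end{proof}

\begin{ex}
For $n=3$ the counterexample is the $12$-dimensional algebra $K[b,c,t]/(b^2,c^2,t^3)$ with the derivation $t\,\partial_t$ and the $K[t]$-trilinear bracket given by
$$\mu(1,b,c)=c,\qquad\mu(1,b,bc)=3bc,\qquad\mu(1,c,bc)=\mu(b,c,bc)=0.$$
The construction has no binary analog, because it needs both $1$ and $b_1$ among the $n-1$ entries of $\bb$.
\end{ex}

\begin{rmk}
The conjecture cannot be rescued by another formula of the same type. Consider a skew-symmetric $(n+1)$-ary operation that is a linear combination of multilinear monomials, each involving $\cdot$, $\mu$ and $D$ exactly once. By the Leibniz rules for $D$ and Eq.~\eqref{eq:TL}, it is a linear combination of the monomials
$$\mu(D(x_1)x_2,x_3,\dots,x_{n+1})\quad\text{and}\quad\mu(x_1x_2,D(x_3),x_4,\dots,x_{n+1})$$
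with the variables permuted. The alternation of the second monomial is zero, and that of the first is a multiple of $\mu_D$ by Eq.~\eqref{eq:TL}. So the operation is a scalar multiple of $\mu_D$.
\end{rmk}

\end{document}
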